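\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Optimal Super-Universal Newton Method}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Super-Universal Newton Method of Doikov, Mishchenko and Nesterov minimizes a
composite convex function at the rate $O(k^{1-q})$, where $q\in[2,4]$ is the unknown
degree of H\"older smoothness. We construct a method with the optimal rate
$O(k^{-(3q-2)/2})$ for all these $q$ at once. It needs no constants of the problem
and makes two regularized Newton steps per iteration on average. For a Lipschitz
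third derivative, the rate is $O(k^{-5})$, with no logarithmic factor in the number
of gradients, Hessians, or linear systems. We then determine the worst-case
complexity of deterministic second-order methods on each class, up to a constant
factor. It contains an additive double logarithm of the initial residual if and only
if $q>3$. Finally, a restart rule carries the acceleration over to uniformly convex
functions of unknown degree and keeps the local superlinear convergence.
\end{abstract}

\noindent\textbf{Keywords:} Newton method, regularization, acceleration, convex
optimization, universal methods, lower complexity bounds

\section{Introduction}

\paragraph{Motivation.}
Cubic regularization \cite{NP} gives Newton's method the global rate $O(k^{-2})$ on
convex functions with Lipschitz Hessian. A quadratic regularizer tied to the gradient
norm achieves the same with one linear system per step \cite{Mish,DNgrad}. Doikov,
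Mishchenko and Nesterov \cite{DMN} showed that such steps also adapt to smoothness.
Let $q\in[2,4]$, and let $M_q$ be the H\"older constant of the Hessian (degree $q-2$)
or of the third derivative (degree $q-3$). Their main theorem is the bound
\[
F(x_k)-F_*\;\le\;O\bigl(M_qD^qk^{1-q}\bigr)+g_0De^{-k/4},
\]
where $D$ is the diameter of the initial level set and $g_0$ is the initial gradient
norm. The method knows neither $q$ nor $M_q$. They left its acceleration open.

The lower bounds \cite{ASS,Nimpl,GN} allow the rate $k^{-(3q-2)/2}$. For $q=3$,
Monteiro and Svaiter \cite{MS} reached it up to a logarithm caused by a bisection.
The bisection was removed in \cite{KG,CHJJS}. For $q\le3$, the adaptive Newton method
of Carmon et al.\ \cite{CHJJS} is optimal without knowing $q$ or $M_q$. See
\cite{Aga} for a version with inexact Hessians, and \cite{Doi} for a direct
acceleration with the rate $O(k^{-3})$.

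Less is known for $q>3$. Nesterov \cite{Nimpl,Nsuper} showed that third-order steps
can be simulated with a second-order oracle. For $q=4$, this leads to
$O(\varepsilon^{-1/5})$ outer iterations for accuracy $\varepsilon$, first up to a
logarithm \cite{KamG} and then without it \cite{CHJJS,Chen}; see also \cite{HZ}.
However, each outer iteration runs an inner solver, which needs $M_4$ and makes a
logarithmic number of further oracle calls. We know of no earlier second-order method
that is optimal for $q>3$ when all calls are counted, even with known constants.

In this paper, we show that plain backtracking on single Newton steps is optimal on
the whole range. In the unconstrained case, our step and its acceptance test are
\[
\boxed{\;T=y-\bigl(\nabla^2f(y)+\lambda I\bigr)^{-1}\bigl(\nabla f(y)+\zeta\bigr),\qquad
\|\nabla f(T)-\nabla f(y)-\nabla^2f(y)(T-y)\|\le\tfrac{\lambda}{4}\|T-y\|.\;}
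\]
Here $y$ is extrapolated from earlier points, and $\zeta$ is a multiple of the
linearization error of the previous step. We halve $\lambda$ after a success and
double it after a failure.

\subsection{Contributions}

Sections~\ref{sec:step}--\ref{sec:accept} describe the step, the problem classes, and
a sufficient condition for acceptance. Section~\ref{sec:method} contains the main
result, Theorem~\ref{th:main}: for every $q\in[2,4]$,
\[
F(x_k)-F_*\;\le\;O\bigl(M_qR^q\,k^{-(3q-2)/2}\bigr)+\text{an exponentially small term},
\]
where $R$ is the initial distance to a solution. Level sets need not be bounded.
Table~\ref{tab} compares this with earlier work. For $q\le3$, the order of the bound
is that of \cite{CHJJS}. What is new is the range $3<q\le4$, and that one method
covers all classes.

\begin{table}[h]
\centering\small
\caption{Total number of oracle calls, up to additive logarithmic terms.}\label{tab}
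\begin{tabular}{lccc}
\toprule
Method & Classes & Constants needed & Oracle calls\\
\midrule
Super-Universal Newton \cite{DMN} & $2\le q\le4$ & no & $\varepsilon^{-1/(q-1)}$\\
Adaptive Monteiro--Svaiter \cite{CHJJS} & $2\le q\le3$ & no & $\varepsilon^{-2/(3q-2)}$\\
Simulated third-order steps \cite{KamG,CHJJS,Chen} & $q=4$ & yes &
$\varepsilon^{-1/5}\operatorname{polylog}(1/\varepsilon)$\\
\midrule
Algorithm~\ref{alg:main} & $2\le q\le4$ & no & $\varepsilon^{-2/(3q-2)}$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:growth} treats objectives with growth of unknown degree
$s\in[2,\infty]$. In each of the three regimes of \cite{DMN} (sublinear, linear and
superlinear), Theorem~\ref{th:growth} lowers the exponent $\frac1{q-1}$ to
$\frac2{3q-2}$.

Section~\ref{sec:exact} settles the additive term. With initial residual $F_0$, the
complexity of deterministic second-order methods is of order
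\[
\Bigl(\frac{M_qR^q}{\varepsilon}\Bigr)^{\frac2{3q-2}}\ \ \text{for }2\le q\le3,\qquad
\Bigl(\frac{M_qR^q}{\varepsilon}\Bigr)^{\frac2{3q-2}}+\ln\ln\frac{F_0}{M_qR^q}\ \ \text{for }3<q\le4.
\]
Third-order methods need no such term. So a second-order oracle is weaker than a
third-order one on these classes, but only by this double logarithm.

\subsection{Notation}

We work in a finite-dimensional Euclidean space $\E$, identified with its dual. The
norms $\la Bx,x\ra^{1/2}$ of \cite{DMN} reduce to this case by a change of variables.
Multilinear forms carry the induced norms, and
$\nabla^2f(x)[h]^2=\la\nabla^2f(x)h,h\ra$. The letters $C,c$ denote positive absolute
constants that may change from line to line. Any dependence on parameters is shown by
a subscript. We put $t^0=1$, $\log_2^+=\max\{0,\log_2\}$, and
\[
\omega=\frac{q-2}{q}\in\Bigl[0,\frac12\Bigr],\qquad
p=\frac2{3q-2}\in\Bigl[\frac15,\frac12\Bigr].
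\]

\subsection{Overview of the Main Ideas}

\paragraph{Why a step fails.}
The analysis of \cite{MS,CHJJS} uses that a step which fails the test is long, and
that long steps consume a finite budget. For $q>3$, a short step can also fail, if
the curvature $\nabla^2f(y)[T-y]^2$ along it is large. The standard estimate of the
budget does not control this quantity.

\paragraph{Charging a failure to the future.}
The convergence proof has a second budget, made of Bregman distances between
iterates, which is usually discarded. Suppose a step fails, and the next four
accepted steps are all at least half as large. Then the trajectory moves past the
rejected point. If it spends little of either budget on the way, then $F$ is nearly
affine on a triangle of iterates. The rejected point need not lie in this triangle,
but $f$ is close to a cubic polynomial, and so we can extrapolate. It follows that
the step should have been accepted. Hence the failure is paid for by later steps.

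\paragraph{Two changes to the accelerated scheme.}
We start from the contracting form \cite{DNcontr} of the accelerated proximal method.
First, we move only about halfway to the new point, as in the momentum damping of
\cite{CHJJS}, but at every iteration. One Bregman term then controls several past
iterates. Second, we feed the linearization error into the next subproblem, as
optimistic methods do \cite{JM}. This keeps $y$ on a line through two earlier points.
An extragradient correction would push it off this line, possibly in a direction of
large curvature.

\section{Regularized Newton Step}\label{sec:step}

We minimize $F=f+\psi$, where $f$ is convex and twice continuously differentiable on
$\E$, and $\psi$ is proper, closed and convex. We assume that a minimizer $x_*$
exists. Let $\Delta(x)=F(x)-F_*$. For the starting point $x_0\in\dom\psi$, let
$F_0=\Delta(x_0)$, and fix $R>0$ with $\|x_0-x_*\|\le R$.

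A \emph{trial} with center $y$, shift $\zeta$ and parameter $\lambda>0$ computes
\begin{equation}\label{step}
T=\argmin_u\Bigl\{\la\nabla f(y)+\zeta,u-y\ra+\tfrac12\nabla^2f(y)[u-y]^2
+\tfrac\lambda2\|u-y\|^2+\psi(u)\Bigr\}
\end{equation}
together with $h=T-y$ and $e=\nabla f(T)-\nabla f(y)-\nabla^2f(y)h$. It costs one
Hessian, two gradients and one subproblem, which is a linear system if $\psi=0$. The
trial is \emph{accepted} if
\begin{equation}\label{test}
\|e\|\le\tfrac\lambda4\|h\|,
\end{equation}
and \emph{rejected} otherwise. For $\zeta=0$, this is the relative error condition of
\cite{MS}. The optimality condition for \eqref{step} gives
\begin{equation}\label{subgrad}
e-\zeta-\lambda h\in\partial F(T).
\end{equation}
The objective in \eqref{step} is $\lambda$-strongly convex, and
$-\nabla f(x_*)\in\partial\psi(x_*)$. Therefore
\begin{equation}\label{dist}
\|T-x_*\|\le\|y-x_*\|+\tfrac1\lambda\bigl(\|\zeta\|
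+\|\nabla f(x_*)-\nabla f(y)-\nabla^2f(y)(x_*-y)\|\bigr).
\end{equation}

Given a \emph{reference pair} $(\bar x,G)$ with $G\in\partial F(\bar x)$, we write
\[
\beta_F(u)=F(u)-F(\bar x)-\la G,u-\bar x\ra,\qquad
\beta_f(u)=f(u)-f(\bar x)-\la\nabla f(\bar x),u-\bar x\ra,
\]
and $\beta_\psi=\beta_F-\beta_f$. All three functions are convex and nonnegative. For
the pair $(x_*,0)$, we have $\beta_F=\Delta$.

\section{Problem Classes}\label{sec:classes}

Following \cite{DMN}, define
\[
M_q=\sup_{x\ne y}\frac{\|\nabla^2f(x)-\nabla^2f(y)\|}{\|x-y\|^{q-2}}\quad(2\le q\le3),\qquad
M_q=\sup_{x\ne y}\frac{\|\nabla^3f(x)-\nabla^3f(y)\|}{\|x-y\|^{q-3}}\quad(3<q\le4).
\]
From now on, we fix $q\in[2,4]$ and a finite $M>0$ with $M_q\le M$, and put
$\lambda_*=MR^{q-2}$. The algorithms use none of these numbers, so each bound holds
for all admissible $q$ simultaneously.

Let $\Theta(x)=\nabla^3f(x)$ if $q>3$, and $\Theta(x)=0$ otherwise. By Taylor's formula,
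\begin{align}
\|\nabla f(x+u)-\nabla f(x)-\nabla^2f(x)u-\tfrac12\Theta(x)[u]^2\|&\le M\|u\|^{q-1},\label{tay1}\\
|f(x+u)-f(x)-\la\nabla f(x),u\ra-\tfrac12\nabla^2f(x)[u]^2-\tfrac16\Theta(x)[u]^3|&\le M\|u\|^q.\label{tay0}
\end{align}
We also need the following inequality from \cite{Nimpl,DMN}:
\begin{equation}\label{third}
\|\Theta(x)[u]^2\|\le\tfrac1\tau\nabla^2f(x)[u]^2+M\tau^{q-3}\|u\|^2,\qquad\tau>0.
\end{equation}
For $q>3$, it follows from
$0\le\nabla^2f(x+\tau v)[u]^2\le\nabla^2f(x)[u]^2+\tau\nabla^3f(x)[u,u,v]+M\tau^{q-2}\|u\|^2$
for unit vectors $v$. (In \cite{DMN}, $M_3$ is the variation of $\nabla^3f$. The same
argument with $\tau\to\infty$ shows that our $M_3$ is no larger.) Taking $\tau=\|u\|$
and using \eqref{tay0}, we get
\begin{equation}\label{upper}
f(x+u)\le f(x)+\la\nabla f(x),u\ra+\nabla^2f(x)[u]^2+2M\|u\|^q.
\end{equation}

\begin{lemma}\label{lem:extra}
For any reference pair, if $\beta_f(x)\le E$ and $\beta_f(x+u)\le E$, then for all
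real $t$,
\[
\nabla^2f(x)[u]^2\le C(E+M\|u\|^q),\qquad\beta_f(x+tu)\le C(1+|t|)^4(E+M\|u\|^q).
\]
\end{lemma}
\begin{proof}
By \eqref{tay0}, $\beta_f(x+tu)$ differs by at most $M|t|^q\|u\|^q$ from a polynomial
in $t$ of degree at most three, whose quadratic coefficient is
$\frac12\nabla^2f(x)[u]^2$. By convexity, $0\le\beta_f(x+tu)\le E$ on $[0,1]$. So the
polynomial is bounded there by $E+M\|u\|^q$ in absolute value. All norms on the space
of cubic polynomials are equivalent, so its coefficients are at most $C(E+M\|u\|^q)$
in absolute value.
\end{proof}

\section{Acceptance of a Step}\label{sec:accept}

For a trial with center $y$, let $\|u\|_y^2=\nabla^2f(y)[u]^2+\lambda\|u\|^2$.

\begin{lemma}\label{lem:decr}
If $\|h\|_y^2\le\lambda\rho^2$ and $24M\rho^{q-2}\le\lambda$ for some $\rho>0$, then
the trial is accepted.
\end{lemma}
\begin{proof}
We may assume $h\ne0$. We have $\|h\|\le\rho$ and $q\le4$, so \eqref{third} with
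$\tau=4\rho^2/\|h\|$ gives $\|\Theta(y)[h]^2\|\le(\lambda/4+4M\rho^{q-2})\|h\|$. By
\eqref{tay1}, $\|e\|\le(\lambda/8+3M\rho^{q-2})\|h\|\le\lambda\|h\|/4$.
\end{proof}

The next lemma replaces the unknown step $h$ by data that we can estimate along the
trajectory. The reference point may be far from $y$.

\begin{lemma}\label{lem:witness}
Suppose that for some reference pair $(\bar x,G)$, some $z\in\dom\psi$ and $E>0$,
\[
\max\bigl\{\beta_f(y),\ \beta_F(z),\ \lambda\|z-y\|^2,\ \tfrac1\lambda\|G+\zeta\|^2\bigr\}\le E.
\]
If the trial is rejected, then $\lambda\le CM^{2/q}E^\omega$.
\end{lemma}
\begin{proof}
Let $\rho=\sqrt{E/\lambda}$. The claim is equivalent to $\lambda\le CM\rho^{q-2}$, so
we may assume $M\rho^{q-2}\le\lambda$. Then $M\|u\|^q\le E$ whenever $\|u\|\le\rho$.

Let $\|u\|_y^2\le E$. By \eqref{upper},
$0\le\beta_f(y-u)\le E-\la\nabla\beta_f(y),u\ra+E+2E$. Hence $\nabla\beta_f(y)$ has
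norm at most $4\sqrt E$ in the norm dual to $\|\cdot\|_y$, and
$g=\nabla\beta_f(y)+G+\zeta$ has dual norm at most $5\sqrt E$. Also, by
Lemma~\ref{lem:extra}, $\|z-y\|_y^2\le CE$.

Up to a constant, the objective in \eqref{step} equals
$\la g,u-y\ra+\frac12\|u-y\|_y^2+\beta_\psi(u)$. Comparing its values at $T$ and $z$,
we obtain
\[
\tfrac12\|h\|_y^2-5\sqrt E\,\|h\|_y\le5\sqrt E\,\|z-y\|_y+\tfrac12\|z-y\|_y^2+\beta_\psi(z)\le CE.
\]
Thus $\|h\|_y^2\le\lambda(C\rho)^2$. Since the trial is rejected,
Lemma~\ref{lem:decr} gives $\lambda<24M(C\rho)^{q-2}$.
\end{proof}

\section{Accelerated Super-Universal Method}\label{sec:method}

\begin{algorithm}[h]
\caption{Accelerated Super-Universal Newton Method}\label{alg:main}
\begin{algorithmic}[1]
\Require $x_0\in\dom\psi$ and any $\lambda_0>0$. Set $w_0=x_0$, $\xi_0=0$, $A_0=0$.
\For{$k=0,1,\dots$}
\For{$\lambda=\frac12\lambda_k,\ \lambda_k,\ 2\lambda_k,\dots$ until \eqref{test} holds}
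\State Find $a>0$ from $\lambda a^2=\frac12A_k+a$
\State Make the trial \eqref{step} with $y=\dfrac{A_kx_k+2aw_k}{A_k+2a}$ and $\zeta=\xi_k/a$
\EndFor
\State $\lambda_{k+1}=\lambda$,\quad $a_{k+1}=a$,\quad $A_{k+1}=A_k+a$,\quad $T_{k+1}=T$
\State $\xi_{k+1}=ae$,\quad $w_{k+1}=w_k+\lambda ah$,\quad $x_{k+1}=(A_kx_k+aw_{k+1})/A_{k+1}$
\EndFor
\end{algorithmic}
\end{algorithm}

Since $\lambda a=(A_k+2a)/(2a)$, the updates of Algorithm~\ref{alg:main} imply
\begin{gather}
T_{k+1}=\frac{A_kx_k+2a_{k+1}w_{k+1}}{A_k+2a_{k+1}}
=\frac{A_{k+1}x_{k+1}+a_{k+1}w_{k+1}}{A_{k+1}+a_{k+1}},\label{Tid}\\
A_{k+1}x_{k+1}=\tfrac12A_kx_k+\bigl(\tfrac12A_k+a_{k+1}\bigr)T_{k+1}.\label{xid}
\end{gather}
We average the function values in the same way: $\Phi_0=F(x_0)$ and
\begin{equation}\label{Phi}
A_{k+1}\Phi_{k+1}=\tfrac12A_k\Phi_k+\bigl(\tfrac12A_k+a_{k+1}\bigr)F(T_{k+1}).
\end{equation}
By convexity, $F(x_k)\le\Phi_k$. Let $G_k\in\partial F(T_k)$ be the subgradient
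\eqref{subgrad}. Put $\delta_0=0$ and
\[
v_k=w_k-\xi_k,\qquad\delta_k=\|w_k-w_{k-1}\|,\qquad
b_k=\Phi_{k-1}-F(T_k)-\la G_k,x_{k-1}-T_k\ra\ge0.
\]
Then \eqref{subgrad} and \eqref{test} read
\begin{equation}\label{vupd}
a_kG_k=v_{k-1}-v_k,\qquad\|\xi_k\|\le\tfrac14\delta_k.
\end{equation}
The \emph{expense} of iteration $k$ is $\eta_k=\delta_k^2+A_{k-1}b_k$.

\begin{lemma}\label{lem:energy}
For every $z\in\dom\psi$ and all completed iterations,
\begin{equation}\label{energy}
A_k(\Phi_k-F(z))+\tfrac12\|v_k-z\|^2+\tfrac3{16}\sum_{j=1}^k\eta_j\le\tfrac12\|x_0-z\|^2.
\end{equation}
In particular,
\begin{equation}\label{conseq}
\Delta(x_k)\le\frac{R^2}{2A_k},\qquad\sum_j\eta_j\le3R^2,\qquad
\|\xi_k\|\le\frac R2,\qquad\|w_k-x_*\|\le\frac{3R}2.
\end{equation}
\end{lemma}
\begin{proof}
Write $a,T,G,w$ for the quantities with index $k+1$. By \eqref{Phi}, convexity, and
\eqref{Tid},
\begin{align*}
A_{k+1}(\Phi_{k+1}-F(z))-A_k(\Phi_k-F(z))
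&=\tfrac12A_k(F(T)-\Phi_k)+a(F(T)-F(z))\\
&\le a\la G,w-z\ra-\tfrac12A_kb_{k+1}.
\end{align*}
By \eqref{vupd},
\[
a\la G,w-z\ra=\tfrac12\|v_k-z\|^2-\tfrac12\|v_{k+1}-z\|^2+\tfrac12\|\xi_{k+1}\|^2
-\tfrac12\|w-w_k+\xi_k\|^2.
\]
Since $\|w-w_k+\xi_k\|^2\ge\frac12\delta_{k+1}^2-\|\xi_k\|^2$, the last two terms
total at most $\frac1{32}\delta_k^2-\frac7{32}\delta_{k+1}^2$. Summation gives
\eqref{energy}. For \eqref{conseq}, take $z=x_*$.
\end{proof}

\begin{lemma}\label{lem:basic}
Every inner loop terminates, and $\sup_k\lambda_k<\infty$. For $k\ge1$,
\begin{equation}\label{compare}
\lambda_ka_k\ge1,\qquad A_{k+1}\le(2+\sqrt2)A_k,\qquad a_{k+1}\le4a_k.
\end{equation}
\end{lemma}
\begin{proof}
Let $L$ bound $\|\nabla^2f\|$ on the ball of radius $3R$ around $x_*$. Each center $y$
is a convex combination of the points $w_j$, so $\|y-x_*\|\le3R/2$. Also
$\lambda a\ge1$, so $\|\zeta\|/\lambda\le R/2$. If $\lambda\ge4L$, then \eqref{dist}
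puts $T$ in the ball. Hence $\|e\|\le L\|h\|$, and the trial is accepted. Thus
$\lambda_k\le\max\{\lambda_0,8L\}$.

We have $a=a(\lambda,A)=(1+\sqrt{1+2\lambda A})/(2\lambda)$. This function increases
in $A$, decreases in $\lambda$, and satisfies
\begin{equation}\label{amono}
a(\lambda/2,A)\le2a(\lambda,A),\qquad a(\lambda,tA)\le\sqrt t\,a(\lambda,A)\quad(t\ge1).
\end{equation}
The ratio $a/A$ is a decreasing function of $\lambda A$, and
$\lambda_{k+1}A_k\ge\frac12\lambda_ka_k\ge\frac12$. So $a_{k+1}\le(1+\sqrt2)A_k$. This
proves the second inequality in \eqref{compare}, and the third one for $k=1$. For
$k\ge2$, \eqref{amono} gives $a_{k+1}\le2(2+\sqrt2)^{1/2}a_k\le4a_k$.
\end{proof}

Call an index $j\ge2$ \emph{tight} if $\lambda_j\ge\lambda_{j-1}$. In this case, the
trial with parameter $\lambda_j/2$ was rejected in the iteration that produced $x_j$.
Otherwise $\lambda_j=\lambda_{j-1}/2$. Call a tight index \emph{settled} if
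$\lambda_{j+1},\lambda_{j+2},\lambda_{j+3}\le\lambda_j$. Define
\[
\Lambda_j=\lambda_jA_j^\omega,\qquad\Gamma_j=\eta_{j-1}+\eta_j+\dots+\eta_{j+3}.
\]
The following estimate is the key to the analysis.

\begin{lemma}\label{lem:key}
If $j$ is settled, then $\Lambda_j\le CM^{2/q}\Gamma_j^\omega$.
\end{lemma}
\begin{proof}
Let $k=j-1$, $n=k+4$, $A=A_k$, $a=a_{k+1}$ and $\lambda=\lambda_{k+1}$. Fix any
$E>\Gamma_j/A$. By \eqref{compare}, it suffices to prove
$\lambda\le CM^{2/q}E^\omega$. As in Lemma~\ref{lem:witness}, we may assume
\begin{equation}\label{small}
M(E/\lambda)^{(q-2)/2}\le\lambda.
\end{equation}
The rejected trial has parameter $\lambda/2$, coefficient $a'\in[a,2a]$, shift
$\xi_k/a'$, and a center that we denote by $y'$. Since $j$ is settled,
Lemma~\ref{lem:basic} and the monotonicity of $a(\lambda,A)$ give
\[
a\le a_{k+i}\le Ca\ \ (1\le i\le4),\qquad a_k\ge a/4,\qquad a\le3A,\qquad
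A/2\le\lambda a^2\le4A.
\]
We use the reference pair $(T_n,G_n)$.

\emph{Step 1: $\beta_F$ is small on a triangle.}
Let $B_i=\Phi_i-F(T_n)-\la G_n,x_i-T_n\ra\ge\beta_F(x_i)\ge0$. By \eqref{xid} and
\eqref{Phi},
\[
A_{i+1}B_{i+1}=\tfrac12A_iB_i+\bigl(\tfrac12A_i+a_{i+1}\bigr)\beta_F(T_{i+1}).
\]
Hence $A_kB_k\le8A_{n-1}B_{n-1}=8A_{n-1}b_n\le8\Gamma_j$, and $\beta_F(T_k)\le2B_k$.
As $\beta_F(T_n)=0$, convexity gives
\[
\beta_f\le\beta_F\le16E\quad\text{on}\quad S=\operatorname{conv}\{x_k,T_k,T_n\}.
\]

\emph{Step 2: the trajectory stays near a line.}
For $t\ge0$, put $\sigma(t)=t/(A+t)$ and $\ell(t)=x_k+\sigma(t)(w_k-x_k)$. Then
$y'=\ell(2a')$, and $T_k=\ell(a_k)$ by \eqref{Tid}. Let
$\bar t=a_{k+1}+\dots+a_n+a_n\in[5a,Ca]$. By \eqref{Tid} again,
\[
T_n=\frac{Ax_k+\sum_{i=k+1}^na_iw_i+a_nw_n}{A+\bar t}=\ell(\bar t)+d,\qquad
\|d\|\le\frac{\bar t}{A}\sum_{i=k+1}^n\delta_i\le\frac{Ca}A\sqrt{\Gamma_j}.
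\]
Thus $\lambda\|d\|^2\le CE$, and $M\|d\|^q\le CE$ by \eqref{small}.

\emph{Step 3: $\beta_f$ is small at the rejected center.}
Let $\sigma_1=\sigma(a/4)$, $\sigma_2=\sigma(2a')$ and $\sigma_3=\sigma(\bar t)$.
Since $2a\le2a'\le4a$, we have $\sigma_1<\sigma_2<\sigma_3$, and each of $\sigma_1$,
$\sigma_3-\sigma_2$, $\sigma_3$ lies between $ca/A$ and $Ca/A$. The point
$z_1=\ell(a/4)$ lies on $[x_k,T_k]\subset S$. The point
\[
z_1+\tfrac{\sigma_1}{\sigma_3}d=x_k+\tfrac{\sigma_1}{\sigma_3}(T_n-x_k)
\]
also lies in $S$. Let $\theta=(\sigma_2-\sigma_1)/(\sigma_3-\sigma_1)\in(0,1-c]$.
Lemma~\ref{lem:extra} with $x=z_1$ and $u=\frac{\sigma_1}{\sigma_3}d$ gives
$\beta_f(z_1-\frac\theta{1-\theta}d)\le CE$. Since
\[
y'=(1-\theta)z_1+\theta\ell(\bar t)=(1-\theta)\bigl(z_1-\tfrac\theta{1-\theta}d\bigr)+\theta T_n,
\]
convexity yields $\beta_f(y')\le CE$.

\emph{Step 4: conclusion.}
The point
$z=x_k+\frac{\sigma_2}{\sigma_3}(T_n-x_k)=y'+\frac{\sigma_2}{\sigma_3}d$ lies in $S$.
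So $\beta_F(z)\le16E$ and $\lambda\|z-y'\|^2\le CE$. By \eqref{vupd},
$\|G_n+\xi_k/a'\|\le C\sqrt{\Gamma_j}/a$, and hence
$\|G_n+\xi_k/a'\|^2/\lambda\le CE$. Now apply Lemma~\ref{lem:witness} to the rejected
trial, with $CE$ in place of $E$.
\end{proof}

Let $k_0\in[1,\infty]$ be the last index before the first tight one. We call
iterations $1,\dots,k_0$ the \emph{initial run}. During it,
$\lambda_j=2^{1-j}\lambda_1$. We now charge each later iteration to a settled one. A
similar accounting appears in \cite{CHJJS}.

\begin{lemma}\label{lem:rate}
If $k_0<\infty$, then $\lambda_{k_0+n}\le C\lambda_*$ and
$A_{k_0+n}\ge c\,n^{1/p}/\lambda_*$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Let $\varrho=0.93$. If $j\ge2$ is not tight, then \eqref{compare} gives
$\Lambda_j\le\frac12(2+\sqrt2)^{1/2}\Lambda_{j-1}\le\varrho\Lambda_{j-1}$. If $j$ is
tight but not settled, let $i\le j+3$ be the first index after $j$ with
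$\lambda_i>\lambda_j$. Then $i$ is tight and $\lambda_i\ge2\lambda_j$, so
$\Lambda_j\le\frac12\Lambda_i\le\varrho^{i-j}\Lambda_i$.

Start from any $j>k_0$. Move back to the nearest tight index, and then move forward
by the second rule as long as it applies. Each forward move at least doubles
$\lambda$, which is bounded. So we stop at a settled index $i$ with
$\Lambda_j\le\varrho^{|i-j|}\Lambda_i$. Since $\varrho\le\varrho^\omega$,
Lemma~\ref{lem:key} gives
\begin{equation}\label{spread}
\Lambda_j\le CM^{2/q}\gamma_j^\omega,\qquad\text{where}\quad
\gamma_j=\sum_{i\ge2}\varrho^{|i-j|}\Gamma_i.
\end{equation}
By \eqref{conseq}, $\sum_j\gamma_j\le CR^2$. As $A_j\ge1/\lambda_j$, we get
$\lambda_j^{2/q}\le\Lambda_j\le CM^{2/q}R^{2\omega}$, which is the first claim.

Next, $\lambda_ja_j^2\ge A_j/2$. By concavity,
\[
A_j^{1/q}-A_{j-1}^{1/q}\ge\tfrac1qa_jA_j^{1/q-1}\ge\tfrac1q(2\Lambda_j)^{-1/2}.
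\]
At least half of the indices $k_0<j\le k_0+n$ satisfy $\gamma_j\le CR^2/n$. Summing
over them and using \eqref{spread}, we obtain
$A_{k_0+n}^{1/q}\ge c\,nM^{-1/q}(n/R^2)^{\omega/2}$. Raise this to the power $q$.
\end{proof}

\begin{theorem}\label{th:main}
Let $q\in[2,4]$ and $M_q\le M$. For any $\lambda_0>0$ and all $k\ge1$,
Algorithm~\ref{alg:main} satisfies
\begin{equation}\label{main}
\boxed{\;F(x_k)-F_*\;\le\;\frac{CMR^q}{k^{(3q-2)/2}}+\lambda_1R^2\,2^{-k/2}.\;}
\end{equation}
The first $k$ iterations make exactly $2k+\log_2(\lambda_k/\lambda_0)$ trials, and
\begin{equation}\label{lam1}
\lambda_k\le\max\{\lambda_1,C\lambda_*\},\qquad
\lambda_1\le\max\{\lambda_0/2,\ CM^{2/q}F_0^\omega\}.
\end{equation}
If $q\le3$, then also $\lambda_1\le\max\{\lambda_0/2,\ 24\lambda_*\}$.
\end{theorem}
\begin{proof}
If $k_0\ge k/2$, then $A_k\ge2^{k/2-1}/\lambda_1$. Otherwise,
Lemma~\ref{lem:rate} applies with $n=k-k_0>k/2$. In both cases, \eqref{conseq} gives
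\eqref{main}. Iteration $j$ makes $2+\log_2(\lambda_j/\lambda_{j-1})$ trials, and the
bound on $\lambda_k$ follows from Lemma~\ref{lem:rate}.

If $\lambda_1>\lambda_0/2$, then the trial with $y=x_0$, $\zeta=0$ and parameter
$\lambda_1/2$ was rejected. Apply Lemma~\ref{lem:witness} with the pair $(x_*,0)$,
$z=x_0$ and $E\downarrow F_0$. Finally, let $q\le3$ and $\lambda\ge12\lambda_*$. In
the first iteration, \eqref{dist} and \eqref{tay1} give $\|h\|\le3R$. So
$\|e\|\le3\lambda_*\|h\|$, and the trial is accepted.
\end{proof}

For $q=2,3,4$, the rates $k^{-1},k^{-2},k^{-3}$ of \cite{DMN} thus become
$k^{-2},k^{-7/2},k^{-5}$. By \eqref{lam1} and Young's inequality,
$\lambda_1R^2\le\lambda_0R^2+C(MR^q+F_0)$.

\section{Functions with Growth}\label{sec:growth}

Let $X_*$ be the set of minimizers, and let $F_0>0$. For $s\in[2,\infty]$, define
\[
R_s=\sup\Bigl\{\dist(x,X_*)\,\bigl(F_0/\Delta(x)\bigr)^{1/s}\;:\;0<\Delta(x)\le F_0\Bigr\}.
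\]
We assume that $R_s<\infty$ for some $s$. Note that $R_\infty\le R_s$. A growth
condition $\Delta(x)\ge\mu\dist(x,X_*)^s$ gives $R_s^s/F_0\le1/\mu$. In particular,
this covers uniformly convex functions. It also covers the functions of finite
$s$-relative size $D_s$ of \cite{DMN}: in their notation, $R_s^s/F_0\le sD_s^s/V_F$
and $R_\infty\le D$.

Adaptation to unknown growth has been studied extensively, mostly for first-order
methods; see \cite{RA,IF,WG,JTZ,Kur}. Our rule resembles the gradient-based restarts
of \cite{IF}, but uses the coefficient $A_k$ instead of a gradient norm.

\begin{algorithm}[h]
\caption{Restarted Method}\label{alg:restart}
\begin{algorithmic}[1]
\Require $z_0=x_0$, the norm $g_0>0$ of a subgradient of $F$ at $x_0$, and any $\lambda_0>0$.
\For{$i=0,1,\dots$}
\State Start Algorithm~\ref{alg:main} at $z_i$, with the last accepted $\lambda$ (initially $\lambda_0$)
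\State Stop it at the first $k\ge1$ with $F(z_i)-F(x_k)\le\frac12g_i^2A_k$, where $g_i=2^{-i/2}g_0$
\State Find a solution $T$ of \eqref{step} with $y=x_k$, $\zeta=0$, $\lambda=0$, if there is one
\State Let $z_{i+1}$ be the better of $x_k$ and $T$
\EndFor
\end{algorithmic}
\end{algorithm}

We call one pass of the loop a \emph{phase}. By \eqref{energy} with $z=z_i$, the
values $F(z_i)$ do not increase. Put
\[
r(t)=\min\{R_\infty,\ R_s(t/F_0)^{1/s}\},\qquad\kappa(t)=Mr(t)^q/t\qquad(t>0).
\]
Then $\dist(x,X_*)\le r(\Delta(x))$ if $0<\Delta(x)\le F_0$. The function $r(t)$ is
nondecreasing, and $r(t)/\sqrt t$ is nonincreasing. Define $t_i$ by $t_i/r(t_i)=g_i$.
These properties give $t_i/2\le t_{i+1}\le t_i/\sqrt2$, and
$t_0=g_0R_\infty\ge F_0$. The cost of initialization will be measured by
\[
\ell_0=1+\ln\frac{g_0R_\infty}{F_0}+\Bigl|\ln\frac{\lambda_0}{g_0/R_\infty+MR_\infty^{q-2}}\Bigr|.
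\]

\begin{lemma}\label{lem:phases}
We have $\Delta(z_i)\le2t_i$ for all $i$. The first $I$ phases solve at most
$C\bigl(\ell_0+I+\sum_{i<I}\kappa(t_i)^p\bigr)$ subproblems.
\end{lemma}
\begin{proof}
We use induction. Let $t=\Delta(z_i)\in(0,2t_i]$ and $\rho=\dist(z_i,X_*)$. Apply
\eqref{energy} to points of the segment from $z_i$ to the nearest minimizer. This gives
\[
F(z_i)-F(x_k)\ge\theta t-\frac{\theta^2\rho^2}{2A_k},\qquad0\le\theta\le1.
\]
Consider the end of the phase. If $A_kt\ge\rho^2$, then $\theta=1$ gives
$\Delta(x_k)\le t/2\le t_i$. Otherwise, $\theta=A_kt/\rho^2$ and the stopping rule
give $t/r(t)\le t/\rho\le g_i$, so $t\le t_i$. In both cases,
$\Delta(z_{i+1})\le t_i\le2t_{i+1}$.

Let $r_i=r(t_i)$ and $\kappa_i=\kappa(t_i)$. Phase $i$ has stopped once
$A_k\ge\bar A_i=4t_i/g_i^2=4r_i^2/t_i$. Section~\ref{sec:method} applies to its
infinite continuation, with $R=\sqrt2\,r_i$. By Lemma~\ref{lem:rate}, the phase makes
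at most $C(1+\kappa_i^p)$ iterations after its initial run.

To bound the initial runs, let $\mu_i=C_0(t_i/r_i^2+Mr_i^{q-2})$. By Young's
inequality, $M^{2/q}t_i^\omega\le\mu_i/C_0$. So, for a large absolute constant $C_0$,
Lemma~\ref{lem:rate} and \eqref{lam1} show that each $\lambda$ accepted in phase $i$
is either half of its predecessor or at most $\mu_i$. Moreover,
$\mu_i/2\le\mu_{i+1}\le\mu_i$. By induction, the $m$th accepted value overall is at
most $\max\{2^{-m}\lambda_0,\mu_i\}$, where $i$ is its phase. Hence at most
$I+\log_2^+(\lambda_0/\mu_0)$ iterations of the first $I$ phases have $\lambda>\mu_i$.
In the remaining part of an initial run, the lower bound $1/\lambda_j$ on $A_j$ starts
from at least $1/\mu_i$ and doubles at each step. So this part has at most
$2+\log_2(\mu_i\bar A_i)\le C(1+\kappa_i^p)$ iterations.

Since $\lambda$ is passed from phase to phase, the count of trials telescopes. It is
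at most twice the number of iterations plus $\log_2^+(\mu_0/\lambda_0)$. Each phase
adds one unregularized step.
\end{proof}

\begin{lemma}\label{lem:local}
There is an absolute constant $C_1\ge1$ with the following property. Let the
minimizer be unique, let $t=\Delta(y)\in(0,F_0]$, and let $C_1\kappa(t)^{1/q}<1$. Then
\eqref{step} with $\zeta=0$ and $\lambda=0$ has a solution, and every solution
satisfies $\Delta(T)\le C_1\kappa(t)^{1/q}\,t$.
\end{lemma}
\begin{proof}
Write $r=r(t)$ and $\kappa=\kappa(t)\le1$. If $F(u)\le F(y)$, then $\|u-y\|\le2r$, and
Lemma~\ref{lem:extra} for the pair $(x_*,0)$ gives $\nabla^2f(y)[u-y]^2\le Ct$. So,
for a suitable absolute constant $C_2$, all such $u$ lie in the interior of the
ellipsoid
\[
K=\bigl\{u:\ \nabla^2f(y)[u-y]^2/t+\|u-y\|^2/r^2\le C_2\bigr\}.
\]
Let $Q$ be $f(y)$ plus the objective in \eqref{step}. By \eqref{tay0} and
\eqref{third} with $\tau=r\kappa^{-1/q}$,
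\[
|F-Q|\le Ct(\kappa^{1/q}+\kappa^{3/q}+\kappa)\le\nu t\quad\text{on }K\cap\dom\psi,
\]
where $\nu=\frac12C_1\kappa^{1/q}<\frac12$ and $C_1$ is large enough. Thus
$Q(x_*)\le F_*+\nu t$, while $Q>F_*+(1-\nu)t$ on the boundary of $K$. By convexity,
$Q$ attains its minimum, and does so only in $K$. Finally,
$F(T)\le Q(x_*)+\nu t\le F_*+2\nu t$.
\end{proof}

\begin{theorem}\label{th:growth}
Let $q\in[2,4]$, $M_q\le M$, $R_s<\infty$ and $0<\varepsilon\le F_0/2$. If $s<q$,
assume also that the minimizer is unique. Then Algorithm~\ref{alg:restart} finds $z_i$
with $\Delta(z_i)\le\varepsilon$ after at most $C_{q,s}(N+\ell_0)$ subproblems, where
$p=\frac2{3q-2}$ and
\[
N=\begin{cases}
\Bigl(\dfrac{MR_s^q}{F_0^{q/s}\varepsilon^{1-q/s}}\Bigr)^p+\ln\dfrac{F_0}\varepsilon,&q<s\le\infty,\\[12pt]
\Bigl[1+\Bigl(\dfrac{MR_q^q}{F_0}\Bigr)^p\Bigr]\ln\dfrac{F_0}\varepsilon,&s=q,\\[12pt]
\Bigl(\dfrac{MR_s^sR_\infty^{q-s}}{F_0}\Bigr)^p+\ln\dfrac{R_s}{R_\infty}
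+\ln\ln\dfrac{8F_0}\varepsilon,&2\le s<q.
\end{cases}
\]
\end{theorem}
\begin{proof}
We have $\kappa(t)=\min\{MR_\infty^q/t,\ MR_s^qF_0^{-q/s}t^{q/s-1}\}$. Let $I$ be the
first index with $2t_I\le\varepsilon$. Then $I\le C(\ell_0+\ln(F_0/\varepsilon))$, and
we apply Lemma~\ref{lem:phases}. For $s>q$, the second expression for $\kappa$ bounds
$\sum_{i<I}\kappa(t_i)^p$ by a geometric series. For $s=q$, the terms with $t_i>F_0$
are bounded by a geometric series, using the first expression. There are at most
$C\ln(F_0/\varepsilon)$ other terms, each at most $(MR_q^q/F_0)^p$.

Let $s<q$. Then $\kappa$ attains its maximum $\bar\kappa=MR_s^sR_\infty^{q-s}/F_0$ at
$\hat t=F_0(R_\infty/R_s)^s$, and it decays as a power on both sides. So
$\sum_{i\ge0}\kappa(t_i)^p\le C_{q,s}\bar\kappa^p$, and it remains to count the phases.
Put $u_i=C_1^q\kappa(\Delta(z_i))$. After
$C_{q,s}(1+\ln(t_0/\hat t)+\ln(1+\bar\kappa))$ phases, we have $\Delta(z_i)\le\hat t$
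and $u_i\le\frac12$. Since $\kappa$ increases on $(0,\hat t\,]$,
Lemma~\ref{lem:local} gives from then on
\[
\Delta(z_{i+1})\le u_i^{1/q}\Delta(z_i),\qquad u_{i+1}\le u_i^{1+1/s-1/q}.
\]
Thus $C_{q,s}\ln\ln(8F_0/\varepsilon)$ further phases suffice.
\end{proof}

The exponents for $s\ne q$ agree with those in the lower bounds of Bai and Bullins
\cite{BB} for uniformly convex functions. Lower bounds for $s=q$ are studied in
\cite{Bai}.

\section{Exact Complexity}\label{sec:exact}

The second term of \eqref{main} costs a number of iterations logarithmic in $F_0$. We
first reduce this to a double logarithm, and then show that no further reduction is
possible.

\paragraph{A faster start.}
We keep a state $(z,\xi)$, initially $(x_0,0)$. An \emph{attempt} with parameter
$\lambda$ is the trial with $y=z$ and $\zeta=\lambda\xi$. If it is accepted, we set
$(z,\xi)\leftarrow(T,e/\lambda)$ and $\hat\lambda\leftarrow\lambda$.

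\begin{algorithm}[h]
\caption{Method with a Fast Start}\label{alg:start}
\begin{algorithmic}[1]
\State Attempt $\lambda=2^{2^j-1}\lambda_0$ for $j=0,1,\dots$ until the first acceptance. Set $J=1$
\State While $J\ge1$: attempt $\lambda=2^{-J}\hat\lambda$; double $J$ if it is accepted, and halve $J$ otherwise
\State Run Algorithm~\ref{alg:main} from $z$ with the initial parameter $\hat\lambda$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:start}
Let $q\in[2,4]$, $M_q\le M$ and $0<\varepsilon\le MR^q$. Put
$\Omega=16+\frac{F_0}{MR^q}+\frac{\lambda_0}{\lambda_*}+\frac{\lambda_*}{\lambda_0}$.
Algorithm~\ref{alg:start} produces a point with residual at most $\varepsilon$ within
$C\bigl((MR^q/\varepsilon)^p+\ln\ln\Omega\bigr)$ trials.
\end{theorem}
\begin{proof}
An accepted attempt is an iteration of Algorithm~\ref{alg:main} from a state with
$A_k=0$ and $x_k=w_k=z$. The one-step estimate in the proof of
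Lemma~\ref{lem:energy} applies to it. Summing these estimates, we obtain
\[
\Delta(z)\le\hat\lambda R^2/2,\qquad\|\xi\|\le R/2,\qquad\|z-x_*\|\le3R/2.
\]
By Lemma~\ref{lem:witness} for the pair $(x_*,0)$, a rejected attempt has
$\lambda\le CM^{2/q}(\Delta(z)+\lambda\|\xi\|^2)^\omega$.

In line~1, this gives $\lambda\le C\Omega^2\lambda_0$. So this line makes at most
$C\ln\ln\Omega$ trials and ends with $\hat\lambda\le C\Omega^5\lambda_*$.

In line~2, since $\omega\le\frac12$, a rejection implies
$\lambda\le C_3\max\{\lambda_*,(\lambda_*\hat\lambda)^{1/2}\}$ for an absolute constant
$C_3\ge1$. Let $L=\log_2(\hat\lambda/(4C_3^2\lambda_*))$. Then a rejection implies
$J>L/2$, and an acceptance decreases $L$ by $J$. Initially $L\le C\ln\Omega$. Until the
first rejection, $J$ doubles at each attempt. So within $C\ln\ln\Omega$ attempts,
either $L<2$ or a rejection occurs. After the first rejection, the inequality $J>L/4$
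is preserved, and each acceptance replaces $L$ by at most $3L/4$. Hence $L<2$ after
$C\ln\ln\Omega$ acceptances in total. After $C+\log_2(MR^q/\varepsilon)$ more of them,
$\hat\lambda R^2/2\le\varepsilon$ and we are done. The number of rejections exceeds
the number of acceptances by at most one.

If the loop ends earlier, its last rejection had $J=1$, so $L<2$. Then
$2\varepsilon/R^2<\hat\lambda\le C\lambda_*$ and $\Delta(z)\le CMR^q$. In line~3,
\eqref{lam1} gives $\lambda_1\le C\lambda_*$. By Theorem~\ref{th:main}, the residual is
at most $CMR^qk^{-1/p}$ after $2k+C+\log_2(MR^q/\varepsilon)$ trials.
\end{proof}

\paragraph{Lower bounds.}
A deterministic second-order method chooses each query point as an arbitrary function
of the values, gradients and Hessians at the earlier ones. Consider all convex $f$, in
all dimensions and with $\psi=0$, such that $M_q\le M$, $\|x_0-x_*\|\le R$ and
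$F_0\le\bar F$. Let $\mathcal N$ be the least number such that some method has, for
each of these functions, a point with residual at most $\varepsilon$ among its first
$\mathcal N$ queries.

\begin{theorem}\label{th:exact}
Let $0<\varepsilon\le MR^q\le\bar F$. Up to factors that depend only on $q$,
\[
\mathcal N\asymp\Bigl(\frac{MR^q}\varepsilon\Bigr)^{\frac2{3q-2}}\ \ (2\le q\le3),\qquad
\mathcal N\asymp\Bigl(\frac{MR^q}\varepsilon\Bigr)^{\frac2{3q-2}}
+\ln\ln\frac{16\bar F}{MR^q}\ \ (3<q\le4).
\]
\end{theorem}
\begin{proof}
The upper bounds are Theorems~\ref{th:main} and \ref{th:start} with
$\lambda_0=\lambda_*$.

For the lower bounds, let $x_0=0$. Replacing $f(x)$ by $\alpha f(\alpha'x)$ adjusts
$M$ and $R$ as we wish and preserves the ratio of residuals to $MR^q$. Both functions
below depend on orthonormal vectors $u_1,u_2,\dots$ through $t_i=\la u_i,x\ra$. At a
point where $t_j=0$ for all $j\ge k$, their value, gradient and Hessian depend only on
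$u_1,\dots,u_k$. So we can run the method and choose each $u_k$ orthogonal to its first
$k$ queries. Then the first $m$ queries satisfy $t_j=0$ for all $j\ge m$.

\emph{The polynomial term.} This construction is known \cite{ASS,Nimpl,GN}. Let
$\varphi(t)=|t|^q/q$ for $q>2$. For $q=2$, let $\varphi''(t)=\min\{|t|,1\}$ and
$\varphi(0)=\varphi'(0)=0$. With $t_{2m+1}=0$, put
\[
f(x)=\sum_{i=1}^{2m}\bigl[\varphi(t_i-t_{i+1})-\varphi'(1)(t_i-t_{i+1})\bigr].
\]
Then $M_q\le M$ for an absolute constant $M\ge1$. The minimum is attained when all
differences equal one, so we can take $R=(2m)^{3/2}$. With
$\vartheta=\varphi'(1)-\varphi(1)\in[\frac13,1]$, we have $F_0=2m\vartheta\le MR^q$. At
each of the first $m$ queries, at least $m$ differences vanish. So the residual is at
least $m\vartheta\ge cMR^qm^{-1/p}$.

\emph{The double logarithm.} Let $q>3$ and $\theta=\frac{q-3}{q-2}\in(0,\frac12]$.
Write $x=(x^{(1)},\dots,x^{(m)})$ with blocks of dimension $m+1$, and choose $u_i$ in
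the $i$th block. Let
\[
f(x)=\frac12\sum_{i=1}^mK_i\|x^{(i)}\|^2+\frac1q\|x\|^q-c_0t_1-\sum_{i=1}^{m-1}c_it_i^2t_{i+1}.
\]
Only the term $\|x\|^q/q$ contributes to $M_q$. Its third and fourth derivatives are
bounded by $C\|x\|^{q-3}$ and $C\|x\|^{q-4}$ away from the origin. So $M_q\le M$ for
some $M\ge1$ that depends at most on $q$. Put $K_m=24+5Mm^2$ and $c_m=0$, and define
backwards
\[
c_{i-1}=K_i+m^{(q-2)/2}-2c_i,\qquad K_{i-1}=(12c_{i-1})^{1/\theta}.
\]
By induction, $c_i\le K_i/12$, $c_{i-1}\in[\frac56K_i,2K_i]$, and
$K_i\le K_{i-1}\le K_i^{2/\theta}$.

We check convexity. Let $P=\|x\|^{q-2}$ and $h_i=\la u_i,h\ra$. For $1\le i<m$,
\[
c_i\|x\|=\tfrac1{12}K_i^\theta P^{1-\theta}\le\tfrac1{12}\sqrt{(K_i+P)P}.
\]
So the second derivative of the cubic terms along $h$ is, in absolute value, at most
\[
\sum_{i<m}c_i\|x\|\bigl(2h_i^2+4|h_ih_{i+1}|\bigr)
\le\frac1{12}\sum_{i<m}\bigl[4(K_i+P)h_i^2+2Ph_{i+1}^2\bigr]
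\le\frac12\sum_{i=1}^m(K_i+P)h_i^2.
\]
The other terms contribute at least $\sum_i(K_i+P)\|h^{(i)}\|^2$. Therefore
$\nabla^2f(x)\succeq\frac12K_mI$.

By the choice of $c_{i-1}$, the gradient vanishes at $x_*=u_1+\dots+u_m$. So we can
take $R=\sqrt m$, and $F_0\le\la-\nabla f(0),x_*\ra=c_0\le\exp(\exp(C_qm))$. The first
$m$ queries have $t_m=0$, so their residual is at least
$K_m/4>Mm^2\ge MR^q\ge\varepsilon$. Thus $\mathcal N>m$ whenever
$\bar F/(MR^q)\ge\exp(\exp(C_qm))$.
\end{proof}

A single regularized third-order step reduces the residual to $O(MR^q)$, whatever
$F_0$ is \cite{Nimpl,GN}. So the double logarithm is exactly the price of not having
third derivatives.

The range $q\le4$ cannot be extended either. For $q=4$, the first function in the
proof is a quartic polynomial. Its derivatives of order four and higher are constant,
yet $m$ queries do not reduce its residual below $F_0/2$, for arbitrarily large $m$.
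Hence H\"older continuity of these derivatives alone gives second-order methods no
dimension-free guarantee.

\section{Discussion}

Acceleration, optimality and adaptation to all the classes of \cite{DMN} can be had
together, at the cost of two regularized Newton steps per iteration. Neither bisection
nor a simulation of third-order steps is needed.

Our results have some limits. We did not optimize the absolute constants, and we have
not tested the methods numerically. As in \cite{DMN}, $f$ must be convex and smooth on
the whole space, and the subproblems are solved exactly. The lower bounds are proved
for deterministic methods only. In Theorem~\ref{th:growth}, we do not claim that the
additive terms $\ell_0$ and $\ln(R_s/R_\infty)$ are necessary.

It would be interesting to know whether rejected steps can be charged to later
iterations in the same way when the Hessian is inexact, or when the regularizer is not
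Euclidean.

\end{document}
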